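\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,esint}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lip}{{\rm Lip}_c}
\newcommand{\loc}{{\rm loc}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title[Two-sided heat kernel estimates on exterior domains]{Non-negative Schr\"odinger operators on exterior domains with Robin boundary conditions: two-sided heat kernel estimates}
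\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove matching upper and lower heat kernel bounds for Schr\"odinger operators with attractive potentials and Robin boundary conditions on exterior Lipschitz domains. The bounds hold up to the boundary, for all times, and with the optimal Gaussian exponent. Below the critical coupling their constants depend neither on the potential nor on the Robin coefficient. If $d\leq3$ and the Robin coefficient is bounded above, they hold whenever the operator is non-negative, and neither restriction can be dropped. For $d=2$ we also find the exact large time asymptotics.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $K\subset\R^d$, $d\geq2$, be a compact obstacle with Lipschitz boundary and let $M=\R^d\setminus K$. This paper is concerned with the operator $H=-\Delta_\sigma-U$ in $L^2(M)$ given by the quadratic form
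\begin{equation}\label{form}
Q[u]=\int_M|\nabla u|^2\,dx+\int_{\partial M}\sigma\,u^2\,dS-\int_MU\,u^2\,dx .
\end{equation}
Here $U\geq0$, while $\sigma$ may change sign and may take the value $+\infty$. Neumann, Dirichlet and mixed boundary conditions are thus included.

For $d=2$ and $B(0,\rho)\subset K$, Kova\v{r}\'{\i}k and Mugnolo \cite{km} considered potentials controlled by
\begin{equation}\label{W}
W_\beta(x)=\frac1{4|x|^2}\Big(\log\frac{|x|}\rho+\beta\Big)^{-2}.
\end{equation}
They assumed that $\partial M$ is of class $C^2$, that $\sigma$ is bounded with $\sigma\geq\sigma_0>0$, and that $U\leq\lambda W_\beta$ with $\beta=1/(\rho\sigma_0)$ and $0\leq\lambda\leq1$. Their main result \cite[Thm.~2.6]{km} is a Gaussian upper bound on $\e^{-tH}(x,y)$ which decays like $t^{-1}(\log t)^{-1-\sqrt{1-\lambda}}$. For a general obstacle they obtained a matching lower bound when $U=\lambda W_\beta$, $\lambda<1$, and $x,y$ stay away from $\partial M$. They suggested that the last two restrictions might be removable.

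\smallskip

We will show that no reference potential is needed at all. There is a positive function $h$ with $\e^{-tH}h=h$ such that
\begin{equation}\label{intro-est}
\e^{-tH}(x,y)\ \asymp\ \frac{h(x)\,h(y)}{\int_{M\cap B(x,\sqrt t)}h^2}\ \exp\Big(-(1\pm\eps)\frac{d_M(x,y)^2}{4t}\Big)
\end{equation}
for all $x,y\in M$ and $t>0$, where $d_M$ is the geodesic distance in $M$ and $\eps>0$ is arbitrary; see Theorem \ref{thm-main}. This holds in every dimension if the negative part of $Q$ is at most $\theta<1$ times its positive part. The constants then depend only on $M$, $\theta$ and $\eps$. If $d\leq3$ and $\sigma$ is bounded above, then \eqref{intro-est} holds under the sole condition $H\geq0$, which is also necessary. One would like to have \eqref{intro-est} for every non-negative $H$. Proposition \ref{prop-counter} shows that this is false, both for $d\geq4$ and for Dirichlet conditions in the plane.

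\smallskip

Section \ref{sec-d2} is devoted to $d=2$. For $U=\lambda W_\beta$ we compute $h$ up to constants, uniformly in $\lambda\in[0,1]$; see Theorem \ref{thm-log}. It turns out that the bound of \cite{km} is sharp up to the boundary for $\lambda<1$. For $\lambda=1$ it is not sharp, and the true decay is
$$
t^{-1}\,(\log t)^{-1}\,(\log\log t)^{-2}.
$$
Proposition \ref{prop-robin} gives one explicit estimate for the Robin Laplacian which is uniform all the way from Neumann to Dirichlet conditions. For general $U$ we prove in Theorem \ref{thm-asymp} that
$$
\e^{-tH}(x,y)=\frac{h(x)\,h(y)}{4\pi t\ \bar h(\sqrt t)^2}\,\big(1+o(1)\big),\qquad t\to\infty,
$$
where $\bar h(r)$ is the mean of $h$ over the circle $|x|=r$. Green functions are treated in section \ref{sec-appl}.

\smallskip

As in \cite{gs,gys,km}, we pass to a weighted Neumann Laplacian. Our weight comes from the exact ground state $h$, which is not explicit and may be unbounded. The key fact is that the $L^2$-mean of $h$ over any ball is controlled by the value of $h$ at any point of that ball which is not too close to $\partial M$. This inequality replaces both the interior and the boundary Harnack inequality.

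\section{\bf The case $d\geq2$}\label{sec-gen}

\noindent The following conditions are in force in the whole paper. All functions are real-valued.

\begin{assumption}\label{ass-M}
$K$ is the closure of a bounded open set with Lipschitz boundary which contains the origin, and $M=\R^d\setminus K$ is connected.
\end{assumption}

\begin{assumption}\label{ass-Q}
The functions $U:M\to[0,\infty)$ and $\sigma:\partial M\to(-\infty,\infty]$ are measurable. With
$$
Q^+[u]=\int_M|\nabla u|^2dx+\int_{\partial M}\sigma_+u^2dS,\qquad Q^-[u]=\int_MUu^2dx+\int_{\partial M}\sigma_-u^2dS
$$
and $\D=\{u\in H^1(M):Q^+[u]<\infty\}$, there is $\theta\in[0,1]$ such that $Q^-\leq\theta\,Q^+$ on $\D$.
\end{assumption}

\subsection{Preliminaries}

The form $Q^+$ is closed on $\D$ by Fatou's lemma. If $\theta<1$, then so is $Q=Q^+-Q^-$, and $H$ is the associated operator. If $\theta=1$, we define $H$ as the strong resolvent limit, as $\kappa\uparrow1$, of the operators associated with $Q^+-\kappa Q^-$. By \cite[Thm.~3.2]{si} this limit exists and its form is the closure of the largest closable form below $Q$. In particular $H$ is the usual operator whenever $Q$ is closable, as it is in \cite{km}.

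Let $\Lip$ be the space of compactly supported Lipschitz functions on $\R^d$. Let $\theta<1$ and let $B$ be a ball or $\R^d$. We call $h$ a \emph{solution in $B$} if $\chi h\in\D$ for all $\chi\in\Lip$ supported in $B$, and $Q[h,\phi]=0$ for all $\phi\in\D$ with compact support in $B$. A non-negative solution is superharmonic in $M\cap B$, since $U\geq0$. We always use its lower semicontinuous version. The identity $|\nabla(\chi h)|^2=\nabla h\cdot\nabla(\chi^2h)+h^2|\nabla\chi|^2$ gives
\begin{equation}\label{cacc}
Q[\chi h]=\int_Mh^2\,|\nabla\chi|^2\,dx .
\end{equation}

\subsection{Notation}

We put $\rho={\rm dist}(0,M)$ and fix $R\geq1$ with $K\subset B(0,R/2)$. Dependence of a constant on $M$ includes dependence on these two numbers. The outer normal of $M$ is $\nn$. Moreover,
$$
\delta(x)={\rm dist}(x,K),\quad M(x,r)=M\cap B(x,r),\quad \|f\|_{q;x,r}=\Big(r^{-d}\int_{M(x,r)}|f|^q\Big)^{1/q}.
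$$
We use three standard properties of exterior Lipschitz domains. Below $x\in\overline M$, $r>0$, and the constants depend only on $M$.
\begin{itemize}
\item[(G1)] Any $y,z\in M$ are joined in $M$ by a unit speed curve $\gamma$ of length $|\gamma|\leq a|y-z|$ with $\delta(\gamma(\tau))\geq a^{-1}\min\{\tau,|\gamma|-\tau\}$.
\item[(G2)] $M(x,r)$ contains a ball of radius $cr$ on which $\delta\geq cr$.
\item[(G3)] $|\{y\in M(x,r):\delta(y)<\eps r\}|\leq C\eps r^d$ for $0<\eps\leq1$.
\end{itemize}
By (G1) the geodesic distance $d_M$ extends to $\overline M$, and $|x-y|\leq d_M(x,y)\leq a|x-y|$.

Given a positive function $h\in L^2_\loc(\overline M)$, we write
$$
d\mu=h^2dx,\qquad \V(x,r)=\mu(M(x,r)).
$$
We say that $h$ is \emph{admissible} if there are $A,N$ such that
\begin{equation}\label{adm}
\|h\|_{2;x,r}\leq A\Big(1+\frac r{\delta(z)}\Big)^Nh(z)\qquad\forall\ x\in\overline M,\ r>0,\ z\in M(x,r).
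\end{equation}
Such an $h$ is locally bounded below in $M$. Hence the form $\int_M|\nabla f|^2d\mu$ is closed on
$$
H^1(M,\mu)=\{f\in H^1_\loc(M):\ f,\,|\nabla f|\in L^2(\mu)\}.
$$
We denote by $\A_h$ the associated operator in $L^2(\mu)$. The next result is proved in Appendix \ref{app-B}.

\begin{proposition}\label{prop-weight}
Let $h$ be admissible. Then $\Lip$ is dense in $H^1(M,\mu)$ and $\V(x,2r)\leq C\,\V(x,r)$. The semigroup $\e^{-t\A_h}$ has a symmetric kernel $k(t,x,y)$ with respect to $\mu$, continuous on $(0,\infty)\times\overline M\times\overline M$, and $\int k(t,x,\cdot)\,d\mu=1$. For every $\eps\in(0,1)$,
\begin{gather}
\frac{\e^{-C|x-y|^2/t}}{C\,\V(x,\sqrt t)}\leq k(t,x,y)\leq\frac{C_\eps\,\e^{-(1-\eps)d_M(x,y)^2/4t}}{\V(x,\sqrt t)},\label{gauss}\\
|k(t,x,y)-k(t',x',y)|\leq\frac C{\V(y,\sqrt t)}\Big(\frac{t'-t+|x-x'|^2}t\Big)^{c},\qquad t\leq t'\leq2t.\label{hoelder}
\end{gather}
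There is $q>2$ such that all $f\in H^1(M,\mu)$ supported in $B(x,r)$ satisfy
\begin{equation}\label{sob-w}
\Big(\frac1{\V(x,r)}\int|f|^qd\mu\Big)^{2/q}\leq\frac C{\V(x,r)}\int\big(r^2|\nabla f|^2+f^2\big)\,d\mu .
\end{equation}
The constants $c,C,q$ depend only on $M,A,N$, and $C_\eps$ in addition on $\eps$.
\end{proposition}

\subsection{A two-sided estimate}

Our main result is

\begin{theorem}\label{thm-main}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\theta<1$;
\item[(b)] $d\leq3$ and $\sigma\leq s$ for some $s\in[0,\infty)$;
\item[(c)] $d=2$, $\sigma\geq\sigma_0$ for some $\sigma_0\in(0,\infty]$, and $U\leq W_\beta$ with $\beta=1/(2\rho\sigma_0)$.
\end{itemize}
Then there is a positive superharmonic function $h\in L^2_\loc(\overline M)$ with $\e^{-tH}h=h$ for all $t>0$. Every non-negative, a.e.\ finite function with this invariance is a multiple of $h$. Moreover,
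$$
\e^{-tH}(x,y)=h(x)\,h(y)\,k(t,x,y),
$$
where $k$ is continuous on $(0,\infty)\times\overline M\times\overline M$, and for every $\eps\in(0,1)$
\begin{equation}\label{main}
\frac{\e^{-(1+\eps)\frac{d_M(x,y)^2}{4t}}}{C\,\V(x,\sqrt t)}\ \leq\ k(t,x,y)\ \leq\ \frac{C\,\e^{-(1-\eps)\frac{d_M(x,y)^2}{4t}}}{\V(x,\sqrt t)}\qquad\forall\ x,y\in\overline M,\ t>0.
\end{equation}
The constant $C$ depends only on $M$ and $\eps$, and in addition on $\theta$ in case {\rm(a)} and on $s$ in case {\rm(b)}.
\end{theorem}

\begin{remark}
The condition $H\geq0$ is necessary: by the Schur test, a positive invariant function forces $\|\e^{-tH}\|\leq1$. So for $d\leq 3$, bounded $\sigma$ of arbitrary sign and $0\leq U\in L^p+L^\infty$, $p\geq2$, the conclusion of the theorem holds if and only if $H\geq0$. Case (c) contains all operators of \cite[Thms.~2.6, 2.10]{km} with $U\geq0$.
\end{remark}

We need two lemmas. Their constants depend on the same data as in the theorem.

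\begin{lemma}\label{lem-sob}
Condition {\rm(c)} implies $Q^-\leq Q^+$. Under {\rm(a)} or {\rm(c)} there are $q>2$ and $C$ such that
\begin{equation}\label{sob}
\|u\|_{q;x,r}^2\leq C\big(r^{2-d}\,Q[u]+\|u\|^2_{2;x,r}\big)
\end{equation}
for all $x\in\overline M$, $r>0$ and all $u\in\D$ supported in $B(x,r)$.
\end{lemma}

\begin{proof}
In case (a) we have $Q[u]\geq(1-\theta)\|\nabla u\|_2^2$, and \eqref{sob} follows from \eqref{sob-w} with $h=1$.

In case (c) let first $\sigma_0<\infty$, and put $w=(\log(|x|/\rho)+\beta)^{1/2}$ as in \cite{km}. Then $-\Delta w=W_\beta w$, and $|\partial_\nn w|/w\leq1/(2\rho\beta)=\sigma_0$ on $\partial M$. For compactly supported $u\in\D$, integration by parts gives
$$
Q[u]\geq\int_M\Big|\nabla\frac uw\Big|^2w^2dx+\int_{\partial M}\Big(\sigma+\frac{\partial_\nn w}w\Big)u^2dS\geq\int_M\Big|\nabla\frac uw\Big|^2w^2dx .
$$
By a cut-off argument, $Q^-\leq Q^+$ on $\D$. Now $w^2$ is a positive, increasing and concave function of $|x|\geq\rho$, and $\delta(z)\leq|z|-\rho$. Hence
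$$
w(y)^2\leq\big(1+2r/\delta(z)\big)\,w(z)^2\qquad\forall\ y,z\in M(x,r).
$$
So $w$ is admissible with absolute constants, and $\sup_{M(x,r)}w\leq C\|w\|_{2;x,r}$ by (G2). Apply \eqref{sob-w} with the weight $w$ to $f=u/w$. Since $|u|^q\leq C\|w\|_{2;x,r}^{q-2}|f|^qw^2$, we obtain \eqref{sob} with constants independent of $\beta$. If $\sigma_0=\infty$, we use what we have proved for $\min\{U,W_\beta\}$ and let $\beta\downarrow0$.
\end{proof}

Let $\Lambda$, $N$ and $\eta$ be the constants of Lemma \ref{lem-super}. They depend only on $M$.

\begin{lemma}\label{lem-key}
Let $\theta<1$, $x\in\overline M$ and $h\geq0$. Under {\rm(a)} or {\rm(c)} let $h$ be a solution in $B(x,2\Lambda r)$, and under {\rm(b)} a solution in $\R^d$. Then for some $q>2$
\begin{equation}\label{key}
\|h\|_{q;x,r}\leq C\Big(1+\frac r{\delta(z)}\Big)^Nh(z)\qquad\forall\ z\in M(x,r).
\end{equation}
Under {\rm(b)} or {\rm(c)} the constants do not depend on $\theta$.
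\end{lemma}

\begin{proof}
\underline{Cases (a) and (c).} By Lemma \ref{lem-super} it suffices to show that $\|h\|_{q;x,r}\leq C\|h\|_{\eta;x,2r}$. Put $\Phi(\tau)=r^{-d/q}\|h\|_{L^q(M(x,\tau))}$. This is finite for $\tau\leq2r$ by \eqref{sob}. Let $r\leq r_1<r_2\leq2r$, and let $\chi$ be a cut-off between $B(x,r_1)$ and $B(x,r_2)$. By \eqref{sob}, \eqref{cacc} and H\"older's inequality with $\frac12=\frac{1-\vartheta}q+\frac\vartheta\eta$,
$$
\Phi(r_1)\leq\frac{Cr}{r_2-r_1}\,\Phi(r_2)^{1-\vartheta}\,\|h\|^\vartheta_{\eta;x,2r}\leq\frac12\,\Phi(r_2)+C\Big(\frac r{r_2-r_1}\Big)^{1/\vartheta}\|h\|_{\eta;x,2r}.
$$
The standard iteration lemma \cite[Lem.~6.1]{giu} removes the term $\frac12\Phi(r_2)$.

\smallskip

\underline{Case (b).} Let $q=5/2$, so that $q(d-2)<d$. We show that $\|h\|_{q;x,r}\leq C\inf_Eh$ for a set $E\subset M(x,18r)$ with $|E|\geq cr^d$. This gives $\|h\|_{q;x,r}\leq C\|h\|_{\eta;x,18r}$, and Lemma \ref{lem-super} applies again.

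For compactly supported $0\leq\phi\in H^1(M)$ we have
$$
\int_M\nabla h\cdot\nabla\phi\,dx+s\int_{\partial M}h\phi\,dS\geq0 .
$$
Near a boundary point we flatten $\partial M$. The boundary term becomes $-\int_{x_d>0}\tilde s(x')\,\partial_d(h\phi)\,dx$ with a bounded function $\tilde s$. The even reflection of $h$ is therefore a supersolution of a uniformly elliptic equation in divergence form with bounded coefficients, cf.~\cite{ni}. The weak Harnack inequality \cite[Thm.~8.18]{gt} holds for all exponents $q$ with $q(d-2)<d$. Together with a chain of balls it gives
\begin{equation}\label{wh}
\|h\|_{q;x,r}\leq C\inf_{M(x,r)}h\qquad\text{if }\ r\leq 3R\ \text{ or }\ r\leq\delta(x)/4 .
\end{equation}

There remains the case $r\geq R$, $|x|\leq5r$. For $\tau\geq R$ let $E_\tau=\{\tau\leq|y|\leq2\tau\}$ and $m(\tau)=\inf_{E_\tau}h$. Chaining \eqref{wh} we find
$$
\int_{E_\tau}h^q\leq C\tau^dm(\tau)^q,\qquad\int_{M(0,2R)}h^q\leq C\,m(R)^q .
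$$
By the minimum principle, $h(y)\geq m(\tau)(\tau/|y|)^{d-2}$ for $|y|\geq\tau$. Hence $m(\tau)\leq C(r/\tau)^{d-2}m(6r)$ for $R\leq\tau\leq6r$. Summing over $\tau=2^jR\leq6r$, $j\geq0$, we get
$$
\int_{M(0,6r)}h^q\leq C\,m(6r)^q\sum_\tau\tau^d\Big(\frac r\tau\Big)^{q(d-2)}\leq Cr^dm(6r)^q .
$$
Since $M(x,r)\subset M(0,6r)$, we can take $E=E_{6r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix a ball $B_0$ with $\overline{B_0}\subset M$.

\smallskip

\underline{1. A positive solution for $\theta<1$.} Let $n\geq R$. By Poincar\'e's inequality, $Q$ is coercive on $\D_n=\{u\in\D:u=0\text{ outside }B(0,2n)\}$. Let $u_n\in\D_n$ satisfy $Q[u_n,\phi]=\int_{n<|y|<2n}\phi\,dy$ for all $\phi\in\D_n$. Testing with $(u_n)_-$ shows that $u_n\geq0$. So $u_n$ is superharmonic, and therefore positive, in the connected set $M(0,2n)$. It is a solution in $B(0,n)$.

Normalize $u_n$ to have mean one over $B_0$. By Lemma \ref{lem-key}, for each $r$ the functions $u_n$ with $n$ large are bounded in $L^2(M(0,r))$. By \eqref{cacc}, the functions $\chi u_n$ are then bounded in $\D$ for each $\chi\in\Lip$. Along a subsequence, $u_n\to h$ in $L^2_\loc(\overline M)$ and $\chi u_n\to\chi h$ weakly in $\D$. The limit is a non-negative solution in $\R^d$ with mean one over $B_0$. Hence it is positive and satisfies \eqref{key}. In particular $h$ is admissible.

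\smallskip

\underline{2. The ground state transform for $\theta<1$.} By \eqref{cacc} and the density of $\Lip$, the map $f\mapsto hf$ is an isometry of $H^1(M,\mu)$ onto a closed subspace of $\D$, the latter being normed by $(Q[u]+\|u\|_2^2)^{1/2}$. We claim that it is onto.

Let $u\in\D$ be bounded with compact support; such functions are dense in $\D$. For $\tau>0$ the function $\phi=u^2/(h+\tau)$ lies in $\D$. From $Q[h,\phi]=0$ we obtain
$$
\int_M\Big|\nabla u-\frac{u\,\nabla h}{h+\tau}\Big|^2dx=\int_M|\nabla u|^2dx-\int_M\nabla h\cdot\nabla\phi\,dx\leq Q^+[u].
$$
As $\tau\downarrow0$, Fatou's lemma gives $u/h\in H^1(M,\mu)$. This proves the claim, and so
\begin{equation}\label{unitary}
H=h\,\A_h\,h^{-1}.
\end{equation}

\underline{3. The case $\theta=1$.} Let $\kappa_n\uparrow1$. Let $H_n$ and $h_n$ be the operator and the normalized solution for the form $Q^+-\kappa_nQ^-$. This form satisfies (b) or (c) with the same data, so \eqref{key} holds for $h_n$ uniformly in $n$. Thus the $h_n$ are bounded in $L^q_\loc(\overline M)$, and uniformly bounded below on compact subsets of $M$. By compactness of superharmonic functions \cite[Thm.~4.1.9]{ho}, a subsequence converges in $L^1_\loc(M)$ and a.e.\ to a positive superharmonic function $h$. As $q>2$, it converges in $L^2_\loc(\overline M)$, and $h$ satisfies \eqref{key}.

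Let $F\in C_c(\R^d)$ and $f_n=(\A_{h_n}+1)^{-1}F$. Then $h_nf_n$ and $h_n\nabla f_n$ are bounded in $L^2(M)$. Along a subsequence, $f_n\to f$ weakly in $H^1_\loc(M)$. Consequently $h_nf_n\to hf$ and $h_n\nabla f_n\to h\nabla f$ weakly in $L^2(M)$, and $f\in H^1(M,\mu)$. We can now pass to the limit in
$$
\int_M(\nabla f_n\cdot\nabla\phi+f_n\phi)\,h_n^2\,dx=\int_MF\phi\,h_n^2\,dx,\qquad\phi\in\Lip .
$$
Since $\Lip$ is dense in $H^1(M,\mu)$, it follows that $f=(\A_h+1)^{-1}F$. On the other hand, $h_nf_n=(H_n+1)^{-1}(h_nF)\to(H+1)^{-1}(hF)$. Hence \eqref{unitary} holds in this case too.

\smallskip

\underline{4. The upper bound and uniqueness.} By \eqref{unitary} and Proposition \ref{prop-weight}, $\e^{-tH}$ has the kernel $h(x)h(y)k(t,x,y)$, the function $h$ is invariant, and the upper bound in \eqref{main} holds.

If $g\geq0$ is invariant and a.e.\ finite, then $f=g/h-{\rm ess\,inf}\,(g/h)$ is invariant under $\e^{-t\A_h}$. By \eqref{gauss} and doubling, $k(t,x,\cdot)\leq Ck(Ct,x',\cdot)$ whenever $t\geq|x-x'|^2$. Hence $f(x)\leq Cf(x')$ for a.e.\ $x,x'$, which forces $f=0$.

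\smallskip

\underline{5. The lower bound.} Let $-\Delta_D$ be the Dirichlet Laplacian on $M$. The space $H_0^1(M)$ is an ideal of $\D$ and $U\geq0$. So $\e^{-tH}\geq\e^{t\Delta_D}$ by \cite[Thm.~2.24]{ouh} if $\theta<1$, and by a limit if $\theta=1$.

Let $x,y\in M$, $r=\sqrt t$, $\eps<1/2$ and $\tau=(1-2\eps)t$. Let $\gamma$ be the curve from $x'$ to $y'$ given by Lemma \ref{lem-curve}. For $z\in B(x',r)$ we have $\delta\geq r$ on the translated curve $\gamma+z-x'$. Run through this curve with constant speed in time $\tau$. By the Cameron--Martin formula and Jensen's inequality, the Brownian motion generated by $\Delta$ and started at $z$ stays within distance $r/2$ of it with probability at least $c\,\e^{-|\gamma|^2/4\tau}$. Therefore
$$
\int_{B(y',3r/2)}\e^{\tau\Delta_D}(z,z')\,dz'\geq c\,\e^{-|\gamma|^2/4\tau}\qquad\forall\ z\in B(x',r).
$$
By \eqref{gauss} and \eqref{adm}, for $z\in B(x',r)$ and $z'\in B(y',3r/2)$,
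$$
k(\eps t,x,z)\,h(z)\geq\frac{c_\eps}{(r^d\,\V(x,r))^{1/2}},\qquad k(\eps t,z',y)\,h(z')\geq\frac{c_\eps}{(r^d\,\V(y,r))^{1/2}}.
$$
The semigroup property now yields
\begin{align*}
k(t,x,y)&\geq\iint k(\eps t,x,z)\,h(z)\ \e^{\tau\Delta_D}(z,z')\ h(z')\,k(\eps t,z',y)\,dz\,dz'\\
&\geq\frac{c_\eps}{\sqrt{\V(x,r)\V(y,r)}}\ \exp\Big(-\frac{(d_M(x,y)+Cr)^2}{4(1-2\eps)t}\Big).
\end{align*}
By doubling, $\V(y,r)\leq C(1+|x-y|/r)^C\,\V(x,r)$. As $\eps$ is arbitrary and $k$ is continuous, the lower bound in \eqref{main} follows.
\end{proof}

\begin{remark}
Two-sided bounds in terms of a positive solution are known in several special situations. For the Dirichlet Laplacian on exterior domains see \cite{gs,zh,jsyz}. The Neumann and Dirichlet Laplacians on inner uniform domains, a class of domains much wider than ours, are treated by Gyrya and Saloff-Coste \cite{gys}. For potentials of inverse square type see \cite{fmt,iko}, and for short range potentials on parabolic manifolds see \cite{gms}. These works impose point-wise or Kato-type conditions on the potential, and they do not treat Robin conditions. We are not aware of an earlier two-sided bound which requires only form boundedness of $U$, or which is uniform in $\sigma$.

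Several ingredients of the proof are borrowed. Jaye, Maz'ya and Verbitsky \cite{jmv} used weak reverse H\"older inequalities and doubling to construct positive solutions for form bounded potentials in the interior of a domain. Deducing a Carleson estimate from the integrability of a small power of the solution is a known device, see e.g.~\cite{ds}. Lower bounds for Dirichlet heat kernels by means of tubes around curves go back at least to van den Berg \cite{vdb}.
\end{remark}

\subsection{Examples: failure at the critical coupling}

Condition (a) cannot be weakened to $\theta\leq1$, and neither requirement in (b) can be omitted.

\begin{proposition}\label{prop-counter}
Let $M=\{|x|>1\}$. Suppose that either $d=2$ and $\sigma\equiv\infty$, or $d\geq4$ and $\sigma\equiv0$. Then there is a locally bounded $U\geq0$ which satisfies Assumption \ref{ass-Q} with $\theta=1$ and for which the conclusion of Theorem \ref{thm-main} is false.
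\end{proposition}

\begin{proof}
In both cases we construct a bounded positive function $h$ which satisfies the boundary condition and $-\Delta h=f\geq0$, and we put $U=f/h$. Then $Q[u]=\int h^2|\nabla(u/h)|^2\geq0$ on a core of $Q^+$, so $Q^-\leq Q^+$ by Fatou's lemma. Also \eqref{cacc} holds. There will be cut-offs $\chi_j\uparrow1$ with $Q[\chi_jh]\to0$. Since $\|\e^{-tH}u-u\|_2^2\leq tQ[u]$ on $\D$, monotone convergence then gives $\e^{-tH}h=h$. If the conclusion of the theorem were true, it would hold with this $h$. By \eqref{main} and the symmetry of $k$ we would get
\begin{equation}\label{vc}
\V(x,r)\leq C\,\V(y,r)\qquad\text{whenever }\ |x-y|\leq3r .
\end{equation}

Let $d\geq4$. Take a radial $0\leq f\in C_c^\infty(\{2<|x|<3\})$, $f\neq0$, and let $h$ be its Newtonian potential. Then $h$ is constant for $|x|\leq2$ and equals $c|x|^{2-d}$ for $|x|\geq3$. Linear cut-offs give $Q[\chi_jh]\to0$. For fixed $x$, $|y|=2r$ and large $r$ we have $\V(y,r)\leq Cr^{4-d}$ and $\V(x,r)\geq c\int_3^{r/2}\tau^{3-d}d\tau$. This contradicts \eqref{vc}.

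Let $d=2$. The Dirichlet Green function of $M$ is
$$
G(x,z)=\frac1{4\pi}\log\Big(1+\frac{(|x|^2-1)(|z|^2-1)}{|x-z|^2}\Big).
$$
For $n\geq2$ put
$$
r_n=16^{-n},\quad\epsilon_n=64^{-n},\quad\xi_n=(\cos2^{-n},\sin2^{-n}),\quad z_n=(1+\epsilon_n)\xi_n .
$$
Let $f_n$ be the uniform density of total mass $4^{-n}=r_n^2/\epsilon_n$ on $D_n=B(z_n,\epsilon_n/2)$, and let $h_n=Gf_n$. Then $h_n=4^{-n}G(\cdot,z_n)$ outside $D_n$. Moreover $h_n\leq C4^{-n}$, and so $\|\nabla h_n\|_2^2=\int f_nh_n\leq C16^{-n}$. Hence $h=\sum h_n$ is bounded, has finite energy and vanishes on $\partial M$. Logarithmic cut-offs give $Q[\chi_jh]\to0$.

If $4\epsilon_n\leq|x-\xi_n|\leq r_n$ and $\delta(x)\geq|x-\xi_n|/2$, then $h_n(x)\geq c\,r_n^2/|x-\xi_n|$. Therefore $\V(\xi_n,r_n)\geq c\,n\,r_n^4$. Now let $y_n=(1+3r_n)\xi_n$ and $x\in B(y_n,r_n)$. Then $|x-z_n|\geq r_n$, and $|x-z_j|\geq2^{-j}/3$ for $j\neq n$. It follows that
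$$
h(x)\leq C\sum_j\frac{r_j^2\,r_n}{|x-z_j|^2}\leq Cr_n .
$$
Thus $\V(y_n,r_n)\leq Cr_n^4$, which again contradicts \eqref{vc}.
\end{proof}

\section{\bf The case $d=2$}\label{sec-d2}

\noindent In this section $h$ and $k$ are the functions from Theorem \ref{thm-main}. For $r\geq R$ we denote by $\bar h(r)$ the mean of $h$ over the circle $|x|=r$.

\subsection{Logarithmic Hardy potentials}

Let $0<\sigma_0\leq\sigma\leq s<\infty$, $\beta\geq1/(2\rho\sigma_0)$ and $0\leq\lambda\leq1$. We put
$$
\nu=\sqrt{1-\lambda},\qquad\ell(r)=1+\frac1\beta\log\frac r\rho,\qquad w=\ell(|x|)^{\frac{1-\nu}2},\qquad\tilde\sigma=\sigma+\frac{\partial_\nn w}w .
$$
On $\partial M$ we have $|\partial_\nn w|/w\leq(1-\nu)/(2\rho\beta)\leq\sigma_0$, so that $0\leq\tilde\sigma\leq2s$. Define
$$
b=\beta\int_{\partial M}\tilde\sigma\,dS,\qquad\varphi(r)=\ell(r)^{\frac{1-\nu}2}\Big(1+b\,\frac{\ell(r)^\nu-1}\nu\Big).
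$$
For $\nu=0$ the last fraction is to be read as $\log\ell(r)$. We have

\begin{theorem}\label{thm-log}
Let $U=\lambda W_\beta$ and $\eps\in(0,1)$. There is a constant $C$, depending only on $M$, $s$ and $\eps$, such that for all $x,y\in M$ and $t>0$
$$
\frac{\varphi(|x|)\,\varphi(|y|)}{C\,t\,\varphi(|x|+\sqrt t)^2}\,\e^{-(1+\eps)\frac{d_M(x,y)^2}{4t}}\leq\e^{-tH}(x,y)\leq\frac{C\,\varphi(|x|)\,\varphi(|y|)}{t\,\varphi(|x|+\sqrt t)^2}\,\e^{-(1-\eps)\frac{d_M(x,y)^2}{4t}} .
$$
\end{theorem}

\begin{proof}
Conditions (b) and (c) both hold, and $U\leq s^2$. The function $h$ is a weak solution of $-\Delta h=Uh$ in $M$, $\partial_\nn h+\sigma h=0$ on $\partial M$. For $\lambda=1$ this is because the functions $h_n$ of Step 3 are bounded in $H^1_\loc(\overline M)$, by \eqref{cacc} and the boundedness of $U$.

We reflect as in the proof of Lemma \ref{lem-key} and use Harnack's inequality \cite[Thm.~8.20]{gt}. After a normalization we find $h\asymp1$ on $M(0,4R)$. Since $|x|^2U\leq C$ for $|x|\geq R/2$, Harnack's inequality also gives $h(x)\asymp\bar h(|x|)\asymp\bar h(2|x|)$ for $|x|\geq R$. Here and below the constants depend only on $M$ and $s$.

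The function $w$ solves $-\Delta w=Uw$ too. Let $\chi$ be a radial cut-off equal to one on $B(0,R)$. Test the equation for $h$ with $\chi w$, test the equation for $w$ with $\chi h$, and subtract. This gives
$$
\int_M(w\nabla h-h\nabla w)\cdot\nabla\chi\,dx=-J,\qquad J:=\int_{\partial M}\tilde\sigma\,w\,h\,dS .
$$
Hence $2\pi r\,w^2\,(\bar h/w)'=J$ for $r>R$, and
\begin{equation}\label{hbar}
\frac{\bar h(r)}{w(r)}=\frac{\bar h(R)}{w(R)}+\frac{\beta J}{2\pi}\ \frac{\ell(r)^\nu-\ell(R)^\nu}\nu .
\end{equation}
Since $1/\beta\leq2\rho s$, we have $w\asymp1$ on $M(0,4R)$, and so $\beta J\asymp b$. Furthermore
$$
b\,\frac{\ell(4R)^\nu-1}\nu\leq b\,(\ell(4R)-1)=\log\frac{4R}\rho\int_{\partial M}\tilde\sigma\,dS\leq C .
$$
It follows that $h(x)\asymp\varphi(|x|)$ on all of $M$. The function $\varphi$ is non-decreasing and $\varphi(2r)\leq C\varphi(r)$. We deduce that $\V(x,r)\asymp r^2\varphi(|x|+r)^2$. Indeed, if $|x|+r\leq4R$, then both sides are comparable to $r^2$. Otherwise $M(x,r)$ contains a disc of radius $r/4$ on which $|y|\geq(|x|+r)/2$. Now apply \eqref{main}.
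\end{proof}

\begin{remark}
The choice in \cite{km} is $\beta=1/(\rho\sigma_0)$. Then $\tilde\sigma\geq\sigma_0/2$, so $b\geq|\partial M|/(2\rho)\geq\pi$. Consequently
$$
\varphi\,\ell^{-\frac{1+\nu}2}=1+(b-\nu)\,\frac{1-\ell^{-\nu}}\nu
$$
is non-decreasing. For $\lambda<1$ it is bounded. Theorem \ref{thm-log} then extends the two-sided estimate \cite[Thm.~2.16]{km} up to the boundary and to Lipschitz domains. For $\lambda=1$ it grows like $\log\log r$, and the upper bound \cite[Thm.~2.6]{km} improves by the factor $(\log\log t)^{-2}$ as $t\to\infty$.

The rate $(t\log t)^{-1}$ occurs only if $b=0$. This means that $\lambda=1$, $K=\overline{B(0,\rho)}$, $\sigma\equiv\sigma_0$ and $\beta=1/(2\rho\sigma_0)$. In particular, for $\lambda=1$ the statement about the disc in \cite[Prop.~2.20]{km} has to be read with this value of $\beta$, which is the one used in its proof.
\end{remark}

\subsection{From Neumann to Dirichlet boundary conditions}

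The constants in case (a) do not depend on $\sigma$. For a smooth obstacle this leads to a single explicit formula.

\begin{proposition}\label{prop-robin}
Let $\partial M$ be of class $C^{1,1}$, $U=0$ and $\sigma\equiv s\in(0,\infty]$. Put $\psi(r)=\log(1+r)+1/s$. Then, with constants depending only on $M$ and $\eps$,
$$
\e^{-tH}(x,y)\ \asymp\ \frac{\psi(\delta(x))\,\psi(\delta(y))}{t\,\psi(\delta(x)+\sqrt t)^2}\ \e^{-(1\pm\eps)\frac{d_M(x,y)^2}{4t}}\qquad\forall\ x,y\in M,\ t>0,
$$
where the signs are as in \eqref{main}.
\end{proposition}

\begin{proof}
Let $g=\log|x|+O(1)$ be the Dirichlet Green function of $M$ with pole at infinity. Then $g\in C^1(\overline M)$, and by Hopf's lemma $0<c_1\leq-\partial_\nn g\leq c_2$ on $\partial M$. Thus $g\asymp\log(1+\delta)$.

Since $h$ is positive and harmonic, $h=c_h\log|x|+O(1)$ at infinity with $c_h\geq0$. The function $v=h-c_h(g+c_2/s)$ is bounded at infinity, and $Q[v,\phi]\leq0$ for compactly supported $0\leq\phi\in\D$. Take $\phi=\chi_j^2v_+$ with logarithmic cut-offs $\chi_j$. Then $Q[\chi_jv_+]\leq\int v_+^2|\nabla\chi_j|^2\to0$. So $v_+$ is a constant with zero trace, that is, $v\leq0$. In particular $c_h>0$. In the same way $h\geq c_h(g+c_1/s)$. Hence $h\asymp c_h\psi(\delta)$, and $\V(x,r)\asymp c_h^2\,r^2\psi(\delta(x)+r)^2$ by (G2). Theorem \ref{thm-main}(a) with $\theta=0$ completes the proof.
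\end{proof}

\begin{remark}
For $s=\infty$, and with unspecified constants in the exponent, this is due to Jiang, Shen, Yang and Zhang \cite[Thm.~1.1]{jsyz}. As $s\to0$ it turns into the Gaussian estimate for the Neumann Laplacian.
\end{remark}

\subsection{Large time asymptotics}

\begin{theorem}\label{thm-asymp}
Assume {\rm(a)}, {\rm(b)} or {\rm(c)}. Then for every $L>0$
$$
\lim_{t\to\infty}\ \sup_{|x|,|y|\leq L\sqrt t}\ \Big|\,4\pi t\ \bar h(\sqrt t)^2\,k(t,x,y)-\e^{-\frac{|x-y|^2}{4t}}\Big|=0 .
$$
\end{theorem}

\begin{proof}
As $h$ is superharmonic, $\bar h$ is a positive concave function of $\log r$. Hence it is non-decreasing, and $\bar h(\tau r)/\bar h(r)\to1$ as $r\to\infty$ for every $\tau>0$.

Let $R_j\to\infty$, and let $x_j,y_j\in R_j^{-1}\overline M$ converge to $x_\infty,y_\infty$. We pass to subsequences without further notice. Put $w_j(x)=h(R_jx)/\bar h(R_j)$ on $R_j^{-1}M$ and $w_j=0$ elsewhere. By \eqref{key}, averaged over $|z|=R_j$, the $w_j$ are bounded in $L^q_\loc(\R^2)$. They converge in $L^1_\loc(\R^2\setminus\{0\})$ to a non-negative superharmonic function on $\R^2\setminus\{0\}$. Such a function is constant, and the circular means show that the constant is one. Therefore
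\begin{equation}\label{wj}
w_j\to1\qquad\text{in }\ L^2_\loc(\R^2).
\end{equation}
By \eqref{adm}, on each compact subset of $\R^2\setminus\{0\}$ the $w_j$ are bounded below for large $j$.

The function
$$
u_j(t,x)=R_j^2\,\bar h(R_j)^2\,k(R_j^2t,R_jx,R_jy_j)
$$
is the heat kernel with pole $y_j$ for the weight $w_j^2$ on $R_j^{-1}M$. By \eqref{gauss}, \eqref{hoelder} and \eqref{wj}, the $u_j$ converge locally uniformly to a continuous function $u$ on $(0,\infty)\times\R^2$, and $0\leq u\leq Ct^{-1}\e^{-c|x-y_\infty|^2/t}$. We have $\int u_jw_j^2\,dx=1$, and the tails of these integrals are uniformly small by \eqref{gauss} and doubling. Hence $\int u(t,x)\,dx=1$.

By the spectral theorem,
$$
\int|\nabla u_j(t)|^2w_j^2\,dx\leq t^{-1}\int u_j(t/2)^2\,w_j^2\,dx=t^{-1}u_j(t,y_j).
$$
So $w_j\nabla u_j$ converges weakly in $L^2_\loc((0,\infty)\times\R^2)$ to some $F$. By \eqref{wj} and the lower bound on $w_j$, we have $F=\nabla u$ away from $x=0$. Since $u$ is locally bounded, a cut-off around $x=0$ shows that $F=\nabla u$ everywhere in the sense of distributions. Passing to the limit in
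$$
\iint u_j\,\partial_t\phi\ w_j^2\,dx\,dt=\iint(w_j\nabla u_j)\cdot\nabla\phi\ w_j\,dx\,dt,\qquad\phi\in C_c^\infty((0,\infty)\times\R^2),
$$
we see that $\partial_tu=\Delta u$. The function $u$ is bounded for $t$ away from zero, and $u(t)$ tends to the Dirac mass at $y_\infty$ as $t\to0$. So $u$ is the Euclidean heat kernel, and $4\pi u_j(1,x_j)\to\e^{-|x_\infty-y_\infty|^2/4}$. As the sequences were arbitrary, the theorem follows.
\end{proof}

\begin{remark}
By concavity $c\leq\bar h(r)\leq C\log r$ for large $r$. So the decay rate always lies between $t^{-1}$ and $t^{-1}(\log t)^{-2}$. In the setting of Theorem \ref{thm-log}, equation \eqref{hbar} shows that for a suitably normalized $h$ and $t\to\infty$
$$
\frac{\e^{-tH}(x,y)}{h(x)h(y)}\ \sim\ \begin{cases}t^{-1}(\log t)^{-1-\sqrt{1-\lambda}}&\text{if }\lambda<1,\\ t^{-1}(\log t)^{-1}(\log\log t)^{-2}&\text{if }\lambda=1,\ b>0,\\ t^{-1}(\log t)^{-1}&\text{if }\lambda=1,\ b=0.\end{cases}
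$$
Exact asymptotics were found by Murata \cite{mu} for short range potentials on $\R^2$, and by Collet, Mart\'{\i}nez and San Mart\'{\i}n \cite{cms} for the Dirichlet Laplacian on exterior domains. For the latter, convergence rates are given in \cite{cgq}. The heat equation with Robin conditions and without a potential is studied in \cite{dr}.
\end{remark}

\section{\bf Applications}\label{sec-appl}

\noindent Integration of \eqref{main} in time gives sharp bounds on the Green function.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm-main}, and with constants depending on the same data,
$$
\int_0^\infty\e^{-tH}(x,y)\,dt\ \asymp\ h(x)\,h(y)\int_{|x-y|}^\infty\frac{r\,dr}{\V(x,r)}\,,\qquad x\neq y .
$$
If $d=2$, then the Green function is finite a.e.\ if and only if $\int_R^\infty r^{-1}\,\bar h(r)^{-2}\,dr<\infty$.
\end{corollary}

\begin{proof}
By doubling, the times $t\leq|x-y|^2$ contribute at most $C|x-y|^2/\V(x,|x-y|)$ to $\int k\,dt$. This is dominated by the integral on the right. For larger $t$ the exponential factors in \eqref{main} are comparable to one. If $d=2$, then $\V(x,r)\sim\pi r^2\,\bar h(r)^2$ as $r\to\infty$ by \eqref{wj}.
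\end{proof}

\begin{remark}
For $U=0$, Green function estimates which are uniform in the Robin parameter were proved in \cite{ddefmm} on bounded rough domains in dimension $d\geq3$. The planar case, unbounded domains and the time dependent problem are left open there. For exterior Lipschitz domains all three are covered by Theorem \ref{thm-main}(a) and the corollary above.
\end{remark}

\appendix
\section{}\label{app-A}

\begin{lemma}\label{lem-super}
There are $\Lambda\geq2$, $N\geq1$, $\eta\in(0,1)$ and $C$, depending only on $M$, with the following property. If $x\in\overline M$ and $h\geq0$ is superharmonic in $M(x,\Lambda r)$, then
$$
\|h\|_{\eta;x,r}\leq C\Big(1+\frac r{\delta(z)}\Big)^Nh(z)\qquad\forall\ z\in M(x,r).
$$
\end{lemma}

\begin{proof}
Take $\Lambda=3a+3$. Put $\delta_r=\min\{\delta,r\}$ and $B_y=B(y,\delta_r(y)/4)$, and let $h^\#(y)$ be the mean of $h$ over $B_y$. The mean value inequality gives $h^\#(y)\leq h(y)$, and $h\geq2^{-d}h^\#(y)$ on $B_y$. Hence $h^\#(y)\leq Ch^\#(y')$ if $|y-y'|\leq\delta_r(y)/10$.

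Let $y\in M(x,2r)$. Along the curve from (G1) we reach $z$ from $y$ in at most $C+C\log(r/\delta_r(y))+C\log(r/\delta_r(z))$ such steps. So for some $N\geq1$
$$
h^\#(y)\leq C\Big(\frac r{\delta_r(y)}\Big)^N\Big(\frac r{\delta_r(z)}\Big)^Nh(z).
$$
Let $\eta=1/(2N)$. If $|y-v|<\delta_r(v)/5$, then $v\in B_y$ and $\delta_r(y)\asymp\delta_r(v)$. By Fubini's theorem and Jensen's inequality,
$$
\int_{M(x,r)}h^\eta\leq C\int_{M(x,2r)}\fint_{B_y}h^\eta\ dy\leq C\int_{M(x,2r)}h^\#(y)^\eta\,dy .
$$
It remains to note that $\int_{M(x,2r)}(r/\delta_r)^{1/2}\leq Cr^d$ by (G3).
\end{proof}

\begin{lemma}\label{lem-curve}
There is $C=C(M)$ such that for all $x,y\in M$ and $r>0$ one can find a curve $\gamma$ from a point $x'\in B(x,Cr)$ to a point $y'\in B(y,Cr)$ with $|\gamma|\leq d_M(x,y)+Cr$ and $\delta\geq2r$ on $\gamma$.
\end{lemma}

\begin{proof}
Cover $\partial M$ by finitely many charts in which $M$ lies above a Lipschitz graph. Let $e_i$ be their upward directions. Let $\chi_i\geq0$ be smooth functions compactly supported in the charts with $\sum\chi_i=1$ near $\partial M$, and put $X=\sum\chi_ie_i$. For $z\in\overline M$ near $\partial M$, the point $z+\tau X(z)$ is reached from $z$ by successive upward moves in the charts. The longest of them, which we perform last, has length at least $c\tau$. Hence $\delta(z+\tau X(z))\geq c_0\tau$ for all $z\in\overline M$ and $\tau\leq\tau_0$, with suitable $c_0,\tau_0>0$.

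Let $r\leq c_0\tau_0/2$. Join $x$ and $y$ in $M$ by a curve of length at most $d_M(x,y)+r$. Its part between the first and the last visit to ${\rm supp}\,X$ has length at most $C$. So its image under $z\mapsto z+(2r/c_0)X(z)$ has the required properties.

Let $r>c_0\tau_0/2$ and $B=B(0,R+2r)$. Take the segment $[x,y]$ and replace its part inside $B$ by a shortest arc on $\partial B$. If $x$ or $y$ lies in $B$, we let the curve start or end at an arbitrary point of $\partial B$. This adds at most $\pi(R+2r)\leq Cr$ to the length.
\end{proof}

\section{}\label{app-B}

We use the following result of Sturm \cite{st1,st3}, see also \cite[Chap.~2]{gys}. Consider a strongly local regular Dirichlet form whose intrinsic metric is complete and induces the given topology. Assume that all balls satisfy volume doubling and the scale invariant $L^2$-Poincar\'e inequality, where the ball on the right hand side may be dilated by a fixed factor. Then the semigroup is conservative and has a continuous kernel. This kernel satisfies Gaussian lower bounds, Gaussian upper bounds with any constant larger than $4$ in the exponent, and the scale invariant H\"older estimate. The local Sobolev inequality holds as well. All constants depend only on those in the two hypotheses. For the form of $\A_h$ these conclusions are \eqref{gauss}, \eqref{hoelder} and \eqref{sob-w}.

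\begin{proof}[Proof of Proposition \ref{prop-weight}]
Let $B\subset M(x,r)$ be the ball from (G2). By \eqref{adm},
$$
\V(x,2r)\leq Cr^d\inf_Bh^2\leq C\,\V(x,r).
$$
Therefore the maximal operator $\mathcal Mg(y)=\sup_{r>0}\V(y,r)^{-1}\int_{M(y,r)}|g|\,d\mu$ is bounded on $L^2(\mu)$.

We now follow the point-wise approach of \cite{hk}. Let $f\in H^1_\loc(M)$, and let $y,z$ be Lebesgue points of $f$. Take $\gamma$ from (G1) and put $B_\tau=B(\gamma(\tau),\tau/2a)$ for $0<\tau\leq|\gamma|/2$. Then $B_\tau\subset M(y,2\tau)$ and $\delta\geq\tau/2a$ on $B_\tau$. By \eqref{adm}, $h^2\geq c\,\tau^{-d}\,\V(y,2\tau)$ on $B_\tau$. Hence
$$
\Big|\frac d{d\tau}\fint_{B_\tau}f\,dx\Big|\leq2\fint_{B_\tau}|\nabla f|\,dx\leq\frac C{\V(y,2\tau)}\int_{B_\tau}|\nabla f|\,d\mu .
$$
We integrate in $\tau$ and argue in the same way from the endpoint $z$. This gives
\begin{equation}\label{pointwise}
|f(y)-f(z)|\leq C|y-z|\,\big(\mathcal Mg(y)+\mathcal Mg(z)\big),\qquad g=|\nabla f|\,1_E,
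\end{equation}
for any measurable set $E$ with $M(y,2a|y-z|)\subset E\subset M$. Take $E=M(x,5ar)$, square \eqref{pointwise} and integrate over $y,z\in M(x,r)$. We obtain the Poincar\'e inequality
$$
\inf_{\xi\in\R}\int_{M(x,r)}|f-\xi|^2d\mu\leq Cr^2\int_{M(x,5ar)}|\nabla f|^2d\mu .
$$

Next let $f\in H^1(M,\mu)$ and $F=|f|+\mathcal M|\nabla f|\in L^2(\mu)$. By \eqref{pointwise} with $E=M$, the function $f$ is $Cj$-Lipschitz and bounded by $j$ on $\{F\leq j\}$, up to a null set. Let $f_j$ be an extension to $\R^d$ with the same bounds. Then
$$
\|f-f_j\|^2_{H^1(M,\mu)}\leq C\int_{\{F>j\}}\big(F^2+|\nabla f|^2\big)\,d\mu\to0 .
$$
After multiplication by cut-offs we conclude that $\Lip$ is dense in $H^1(M,\mu)$.

Thus $\int|\nabla f|^2d\mu$ is a strongly local regular Dirichlet form on $L^2(\overline M,\mu)$. A continuous function with $|\nabla f|\leq1$ a.e.\ is $1$-Lipschitz for $d_M$, and $d_M(x,\cdot)$ is such a function. So the intrinsic metric is $d_M$, which is bi-Lipschitz equivalent to the Euclidean one. Sturm's theorem applies and completes the proof.
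\end{proof}

\end{document}
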